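\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dint}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\bf Log-concavity and the precise asymptotic volume of Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We give a short proof of the formula of Kabluchko and Prochno [J. Math. Anal. Appl. 495 (2021), 124687] for the precise asymptotic volume of Orlicz balls. It applies to every Orlicz function and needs only the Brunn--Minkowski inequality and the classical central limit theorem, in place of Edgeworth expansions or estimates for characteristic functions. Up to an explicit factor, the volume is the density of a sum of independent random variables. This density is log-concave, so convergence in distribution already determines its asymptotic value. We also recover the phase transition for intersections of Orlicz balls, where we determine exactly when the convergence is exponentially fast, and the asymptotic volume ratio of $2$-concave Orlicz spaces.
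\end{abstract}

\section{Introduction and main results}

Let $d\in\N$ and let $M:\R\to[0,\infty)$ be an Orlicz function, that is, an even convex function which vanishes at $0$ and nowhere else. We are interested in the Orlicz balls
\[
B_M^d(t):=\Big\{x\in\R^d\,:\,\sum_{i=1}^d M(x_i)\le t\Big\}
\]
when $t=dR$ is proportional to the dimension. For $M(x)=|x|^p$ these are $\ell_p^d$-balls. Their volume is known in closed form, and this is one of the ingredients in the threshold theorem of Schechtman and Schmuckenschl\"ager \cite{SS} on the intersection of two such balls. For general $M$ there is no closed form. Kabluchko and Prochno \cite{KP} nevertheless found the volume up to a factor $1+o(1)$ and extended the threshold theorem to Orlicz balls. The volume formula was obtained independently by Barthe and Wolff \cite{BW}, and its logarithmic version by Kim, Liao, and Ramanan \cite{KLR}. Later developments include a Maxwell principle due to Johnston and Prochno \cite{JP} and sharp concentration results due to Fr\"uhwirth and Prochno \cite{FP}.

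Let us recall where the difficulty lies. Both \cite{KP} and \cite{BW} pass to independent random variables $Z_i$ with density proportional to $e^{-\beta M}$, where $\beta>0$ is such that $\E[M(Z_1)]=R$. The volume then becomes an explicit factor times
\[
\E\Big[e^{\beta(S_d-dR)}\,\mathbf 1_{\{S_d\le dR\}}\Big],\qquad S_d:=\sum_{i=1}^d M(Z_i).
\]
This expectation is of order $d^{-1/2}$, which is also the order of the error in the Berry--Esseen theorem, so something finer is required. In \cite{KP} it is evaluated by means of Petrov's work on sharp large deviations \cite{Petrov} (see also \cite{BR}), which relies on a first-order Edgeworth expansion. In \cite{BW} it is evaluated by Gaussian smoothing, Parseval's formula, and estimates for characteristic functions under Cram\'er's condition. In this paper we show that the convexity of $M$ makes all of this analysis unnecessary.

\subsection{Main results}

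For $\alpha<0$ put $\varphi(\alpha):=\log\int_\R e^{\alpha M(x)}\,\dint x$. Given $R\in(0,\infty)$, let $\alpha_*<0$ be the unique solution of $\varphi'(\alpha_*)=R$ (see Lemma \ref{lem:gibbs}), and set
\begin{equation}\label{eq:gibbs}
\sigma_*:=\sqrt{\varphi''(\alpha_*)},\qquad p(x):=e^{\alpha_*M(x)-\varphi(\alpha_*)},\quad x\in\R.
\end{equation}
Our main purpose is a simple proof of the following result, which is \cite[Theorem A]{KP}.

\begin{thmalpha}\label{thm:A}
For every Orlicz function $M$ and every $R\in(0,\infty)$, as $d\to\infty$,
\[
\vol_d\big(B_M^d(dR)\big)\sim\frac{e^{d[\varphi(\alpha_*)-\alpha_*R]}}{|\alpha_*|\sqrt{2\pi d\,\sigma_*^2}}.
\]
In particular, $\vol_d\big(B_M^d(dR)\big)^{1/d}\to e^{\varphi(\alpha_*)-\alpha_*R}$.
\end{thmalpha}

The same method gives the phase transition of \cite[Theorem B]{KP}.

\begin{thmalpha}\label{thm:B}
Let $M_1,M_2$ be Orlicz functions and $R_1,R_2\in(0,\infty)$. Let $p_1$ be the density \eqref{eq:gibbs} belonging to $M_1$ and $R_1$, and put $m:=\int_\R M_2(x)p_1(x)\,\dint x\in(0,\infty]$. Then
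\[
\rho_d:=\frac{\vol_d\big(B_{M_1}^d(dR_1)\cap B_{M_2}^d(dR_2)\big)}{\vol_d\big(B_{M_1}^d(dR_1)\big)}
\stackrel{d\to\infty}{\longrightarrow}
\begin{cases}
0&:\,m>R_2,\\
1&:\,m<R_2.
\end{cases}
\]
In the first case the convergence is always exponentially fast. In the second case it is exponentially fast if and only if
\begin{equation}\label{eq:moment}
\int_\R e^{\lambda M_2(x)}p_1(x)\,\dint x<\infty\qquad\text{for some }\lambda>0.
\end{equation}
\end{thmalpha}

In the arXiv version of \cite{KP}, exponential speed is asserted in both cases without \eqref{eq:moment}. This condition is needed for the application of Cram\'er's theorem there, and it can fail. For example, if $M_1(x)=|x|$, $M_2(x)=x^2$, $R_1=1$, and $R_2>2$, then $p_1(x)=e^{-|x|}/2$ and $m=2<R_2$, but \eqref{eq:moment} does not hold. Slower decay in this example is in accordance with the estimates of Schechtman and Zinn \cite{SZ}.

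For completeness we also include \cite[Theorem C]{KP}, whose deduction from Theorem \ref{thm:A} is unchanged. The volume ratio of a convex body $K\subset\R^d$ is ${\rm vr}(K):=(\vol_d(K)/\vol_d(\mathcal E))^{1/d}$, where $\mathcal E$ is the ellipsoid of maximal volume in $K$.

\begin{thmalpha}\label{thm:C}
Let $M$ be an Orlicz function which is $2$-concave, meaning that $s\mapsto M(\sqrt s)$ is concave on $[0,\infty)$, and let $\alpha_*$ correspond to $R=1$. Then
\[
\lim_{d\to\infty}{\rm vr}\big(B_M^d(d)\big)=\frac{e^{\varphi(\alpha_*)-\alpha_*}}{\sqrt{2\pi e}\,M^{-1}(1)}.
\]
\end{thmalpha}

\subsection{Volumes as log-concave densities}

We keep the Gibbs variables $Z_i$ of \cite{KP,BW}, but add to $S_d$ an independent exponential variable of rate $\beta=|\alpha_*|$. The density of the new sum is proportional to
\[
t\mapsto e^{-\beta t}\,\vol_d\big(B_M^d(t)\big),
\]
and this function is log-concave by the Brunn--Minkowski inequality. The extra summand does not affect the central limit theorem. For log-concave densities, convergence in distribution to the Gaussian law implies pointwise convergence of the densities. At the point $t=dR$ this is Theorem \ref{thm:A}.

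Each of these ingredients has a history. Closest to our argument is the work of Kolesnikov and Milman \cite[Proposition 2.3 and Section 4.1]{KM}. For a log-concave probability density $e^{-U}$ on $\R^d$, they study the function $t\mapsto e^{-t}\vol_d(\{U\le t\})$ by means of the Brunn--Minkowski inequality, and obtain a lower bound of order $d^{-1/2}$ at $t=1+\int Ue^{-U}$. An additional exponential variable is familiar from the representation of the uniform distribution on $\ell_p^d$-balls by Barthe, Gu\'edon, Mendelson, and Naor \cite{BGMN}, and an exponential density also enters the Parseval computation in \cite{BW}. The principle that log-concavity turns a central limit theorem into a local one is due to Bender \cite{Bender} for sequences; see \cite{Kab} for a recent geometric application. For densities it can be found in \cite{CS,SHD}, and we prove the case we need in a few lines. Our contribution is the observation that, taken together, these facts give the precise asymptotic volume.

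Section \ref{sec:prelim} contains the notation and two elementary lemmas. Theorem \ref{thm:A} is proved in Section \ref{sec:volume}. Sections \ref{sec:intersection} and \ref{sec:ratio}, which are not needed for that proof, treat Theorems \ref{thm:B} and \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation \& classical tools}

We write $\vol_d$ for Lebesgue measure on $\R^d$, $\gamma(x):=(2\pi)^{-1/2}e^{-x^2/2}$ for the standard Gaussian density, and $a_d\sim b_d$ if $a_d/b_d\to1$. A sequence converges exponentially fast if its distance from the limit is $O(e^{-cd})$ for some $c>0$. A positive function on an interval is log-concave if its logarithm is concave. The proof of Theorem \ref{thm:A} quotes two results.
\begin{itemize}
\item \emph{The Brunn--Minkowski inequality} (see \cite{Gardner}). For convex bodies $K,L\subset\R^d$ and $\theta\in(0,1)$,
\[
\vol_d\big((1-\theta)K+\theta L\big)\ge\vol_d(K)^{1-\theta}\vol_d(L)^{\theta}.
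\]
\item \emph{The central limit theorem.} If $Y_1,Y_2,\dots$ are independent and identically distributed with mean $\mu$ and variance $\sigma^2\in(0,\infty)$, then $(Y_1+\dots+Y_d-d\mu)/(\sigma\sqrt d)$ converges in distribution to a standard Gaussian.
\end{itemize}

\subsection{Orlicz functions \& Gibbs densities}

For an Orlicz function $M$ we abbreviate
\[
H_d(x):=\sum_{i=1}^dM(x_i),\qquad V_d(t):=\vol_d\big(B_M^d(t)\big),\qquad x\in\R^d,\ t\in\R.
\]
By convexity, $M$ is continuous and $M(x)\ge M(1)|x|$ for $|x|\ge1$. Hence $B_M^d(t)$ is a convex body for $t>0$, so that $0<V_d(t)<\infty$. For $t\le0$ we have $V_d(t)=0$. The following standard lemma shows that the quantities in \eqref{eq:gibbs} are well defined.

\begin{lemma}\label{lem:gibbs}
For each $R\in(0,\infty)$ there is exactly one $\alpha_*<0$ with $\varphi'(\alpha_*)=R$. If $Z$ has density $p$, then $\E[M(Z)]=R$ and $\Var[M(Z)]=\sigma_*^2\in(0,\infty)$.
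\end{lemma}

\begin{proof}
Since $M$ grows at least linearly, $\int_\R M^ke^{\alpha M}\,\dint x<\infty$ for all $k\ge0$ and $\alpha<0$, and we may differentiate under the integral sign. This shows that $\varphi'(\alpha)$ and $\varphi''(\alpha)$ are the mean and the variance of $M$ under the density $e^{\alpha M-\varphi(\alpha)}$. The variance is positive because $M$ is continuous and not constant, which gives uniqueness. For existence, restrict the integral defining $\varphi$ to $\{M\le t\}$ to get
\[
\varphi(\alpha)-\alpha R\ge\alpha(t-R)+\log V_1(t),\qquad t>0.
\]
Thus the left-hand side tends to $+\infty$ as $\alpha\to-\infty$ (take $t=R/2$) and as $\alpha\uparrow0$ (take $t$ arbitrarily large). It therefore attains a minimum, and there $\varphi'=R$.
\end{proof}

\subsection{Convergence of log-concave densities}

The next lemma is a special case of \cite[Proposition 2]{CS}. We prove it directly, using the classical observation that a log-concave density has a monotone hazard rate (see, e.g., \cite{BB}).

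\begin{lemma}\label{lem:local}
Let $W_1,W_2,\dots$ converge in distribution to a standard Gaussian. Suppose that $W_d$ has a density $f_d$ which is positive and log-concave on $(a_d,\infty)$, where $a_d\to-\infty$. Then $f_d(x)\to\gamma(x)$ for every $x\in\R$.
\end{lemma}

\begin{proof}
Put $G_d(x):=\Pro[W_d>x]$, so that $G_d(x)\to G(x):=\int_x^\infty\gamma(y)\,\dint y$ for all $x$. On $(a_d,\infty)$ the function $\log f_d$ is concave, so it is continuous and has non-increasing increments. Hence
\[
\frac{G_d(x)}{f_d(x)}=\int_0^\infty\frac{f_d(x+y)}{f_d(x)}\,\dint y
\]
is non-increasing in $x>a_d$. In other words, $(-\log G_d)'=f_d/G_d$ is non-decreasing there. For fixed $x\in\R$ and $h>0$, and all large $d$, it follows that
\[
\frac1h\log\frac{G_d(x-h)}{G_d(x)}\le\frac{f_d(x)}{G_d(x)}\le\frac1h\log\frac{G_d(x)}{G_d(x+h)}.
\]
As first $d\to\infty$ and then $h\downarrow0$, both bounds tend to $(-\log G)'(x)=\gamma(x)/G(x)$. So $f_d(x)/G_d(x)\to\gamma(x)/G(x)$, and therefore $f_d(x)\to\gamma(x)$.
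\end{proof}

\section{The asymptotic volume of Orlicz balls}\label{sec:volume}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\beta:=|\alpha_*|$. Let $E,Z_1,Z_2,\dots$ be independent, where $E$ is exponential with rate $\beta$ and each $Z_i$ has density $p$. Conditioning on $(Z_1,\dots,Z_d)$, we see that $T_d:=E+\sum_{i=1}^dM(Z_i)$ has the density
\begin{equation}\label{eq:density}
g_d(t):=\int_{\{H_d\le t\}}\beta e^{-\beta(t-H_d(x))}\,e^{-\beta H_d(x)-d\varphi(\alpha_*)}\,\dint x
=\beta e^{-\beta t-d\varphi(\alpha_*)}\,V_d(t),\qquad t\in\R.
\end{equation}
Since $H_d$ is convex,
\[
(1-\theta)B_M^d(s)+\theta B_M^d(t)\subset B_M^d\big((1-\theta)s+\theta t\big),\qquad s,t>0,\ \theta\in(0,1).
\]
By the Brunn--Minkowski inequality, $V_d$ is log-concave on $(0,\infty)$, and hence so is $g_d$.

By Lemma \ref{lem:gibbs}, the central limit theorem, and $E/\sqrt d\to0$, the variables $W_d:=(T_d-dR)/(\sigma_*\sqrt d)$ converge in distribution to a standard Gaussian. Their densities
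\begin{equation}\label{eq:fd}
f_d(x):=\sigma_*\sqrt d\;g_d\big(dR+\sigma_*\sqrt d\,x\big)
\end{equation}
are positive and log-concave on $(-R\sqrt d/\sigma_*,\infty)$. Lemma \ref{lem:local} at $x=0$ now gives
\[
|\alpha_*|\,\sigma_*\sqrt d\;e^{-d[\varphi(\alpha_*)-\alpha_*R]}\,V_d(dR)=f_d(0)\longrightarrow\frac1{\sqrt{2\pi}},
\]
which is the asserted formula. The second claim follows by taking $d$-th roots.
\end{proof}

\begin{rmk}
The summand $E$ is essential. Let $M(x)=e^{-1/|x|}$ for $0<|x|\le1/2$, extended by its tangent lines at $\pm1/2$. Then $\Pro[S_d\le t]\ge\Pro[M(Z_1)\le t/d]^d\ge c_d\,(\log(d/t))^{-d}$ for small $t>0$ and some $c_d>0$. So the density of $S_d$ is unbounded for every $d$. It is therefore not log-concave, and the local limit theorem for bounded densities does not apply to it either.
\end{rmk}

\begin{rmk}
The Fourier-analytic proofs give some information beyond Theorem \ref{thm:A} that ours does not. Barthe and Wolff \cite{BW} bound the relative error by $O(d^{-1/2})$, and the argument of \cite{KP} also applies to certain non-convex functions $M$.
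\end{rmk}

\section{The volume of intersections of Orlicz balls}\label{sec:intersection}

In this section we use the notation of Section \ref{sec:volume} with $M=M_1$ and $R=R_1$, and $X$ denotes a random vector uniformly distributed on $B_{M_1}^d(dR_1)$. We first show that half of the coordinates of $X$ may be replaced by independent ones at the cost of a constant factor. Comparisons of this kind are standard in the theory of Gibbs conditioning; see \cite{DF} and, for Orlicz balls, \cite{BW,JP}.

\begin{lemma}\label{lem:marginal}
For all large $d$ and $k\in\{\lfloor d/2\rfloor,\lceil d/2\rceil\}$, the density of $(X_1,\dots,X_k)$ at $x\in\R^k$ is at most $6\prod_{i=1}^kp_1(x_i)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}, the densities \eqref{eq:fd} satisfy $0<f_n(\pm1)<f_n(0)$ for large $n$. Log-concavity then gives $f_n\le f_n(0)$ outside $[-1,1]$, while for $|x|\le1$,
\[
f_n(x)\le\frac{f_n(0)^2}{f_n(-x)}\le\frac{f_n(0)^2}{\min\{f_n(-1),f_n(1)\}}\stackrel{n\to\infty}{\longrightarrow}\sqrt{\frac e{2\pi}}<1.
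\]
So for large $n$ we have $f_n\le1$ everywhere, and also $f_n(0)\ge1/3$. By Fubini's theorem and \eqref{eq:density}, the density of $(X_1,\dots,X_k)$ at $x$ is
\[
\frac{V_{d-k}\big(dR_1-H_k(x)\big)}{V_d(dR_1)}
=\frac{g_{d-k}\big(dR_1-H_k(x)\big)}{g_d(dR_1)}\prod_{i=1}^kp_1(x_i)
\le3\sqrt{\frac d{d-k}}\,\prod_{i=1}^kp_1(x_i).
\]
It remains to note that $d-k\ge d/4$ for $d\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $Y_i:=M_2(Z_i)$ and $\overline Y_k:=\frac1k\sum_{i=1}^kY_i$, so that $\E[Y_1]=m$. We have $\rho_d=\Pro[\frac1d\sum_{i=1}^dM_2(X_i)\le R_2]$. Split the coordinates into two blocks of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. If the average of all $M_2(X_i)$ is at most $R_2$, then so is the average over one of the blocks, and the same holds with ``greater than'' in place of ``at most''. The coordinates of $X$ are exchangeable, so Lemma \ref{lem:marginal} gives, for large $d$,
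\begin{equation}\label{eq:blocks}
\rho_d\le12\max_k\Pro\big[\overline Y_k\le R_2\big],\qquad 1-\rho_d\le12\max_k\Pro\big[\overline Y_k>R_2\big],
\end{equation}
where $k$ ranges over the two block sizes.

\emph{The case $m>R_2$.} By monotone convergence, $(1-\E[e^{-sY_1}])/s\to m$ as $s\downarrow0$. So for some $s>0$ we have $\E[e^{-sY_1}]<1-sR_2\le e^{-sR_2}$. Markov's inequality gives $\Pro[\overline Y_k\le R_2]\le(e^{sR_2}\E[e^{-sY_1}])^k$, and by \eqref{eq:blocks}, $\rho_d\to0$ exponentially fast.

\emph{The case $m<R_2$.} The weak law of large numbers and \eqref{eq:blocks} give $\rho_d\to1$. If \eqref{eq:moment} holds, then $q(s):=\E[e^{s(Y_1-R_2)}]$ has right derivative $m-R_2<0$ at $0$, so $q(s)<1$ for some $s>0$. Since $\Pro[\overline Y_k>R_2]\le q(s)^k$, the convergence is exponentially fast.

Conversely, suppose that $1-\rho_d=O(e^{-cd})$ for some $c>0$. Let $\varepsilon:=1-e^{-c/2}$ and
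\[
A_d:=\big\{x\in\R\,:\,M_1(x)\le\varepsilon dR_1,\ M_2(x)>dR_2\big\}.
\]
Because $M_1((1-\varepsilon)y)\le(1-\varepsilon)M_1(y)$, we have
\[
A_d\times(1-\varepsilon)B_{M_1}^{d-1}\big((d-1)R_1\big)\subset B_{M_1}^d(dR_1)\setminus B_{M_2}^d(dR_2).
\]
Comparing volumes yields
\[
\vol_1(A_d)\le\frac{1-\rho_d}{(1-\varepsilon)^{d-1}}\cdot\frac{V_d(dR_1)}{V_{d-1}((d-1)R_1)}=O(e^{-cd/2}),
\]
since the last quotient converges by Theorem \ref{thm:A}. Now
\[
\Pro[Y_1>dR_2]\le p_1(0)\,\vol_1(A_d)+\Pro\big[M_1(Z_1)>\varepsilon dR_1\big],
\]
and the last term is exponentially small in $d$ because $\E[e^{\beta M_1(Z_1)/2}]<\infty$. Thus $Y_1$ has an exponentially decaying tail, which implies \eqref{eq:moment}.
\end{proof}

\section{The asymptotic volume ratio of $2$-concave Orlicz spaces}\label{sec:ratio}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We follow \cite[Section 5]{KP}. The ellipsoid of maximal volume in a convex body is unique. For $B_M^d(d)$ it is therefore invariant under permutations and sign changes of the coordinates, and so it is a Euclidean ball centered at the origin. By Jensen's inequality,
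\[
\frac1d\sum_{i=1}^dM(x_i)\le M\Big(\frac{\|x\|_2}{\sqrt d}\Big),
\]
with equality when all coordinates are equal. The radius of the ball is thus $\sqrt d\,M^{-1}(1)$, where $M^{-1}$ is the inverse of $M$ on $[0,\infty)$. By Stirling's formula, the $d$-th root of its volume satisfies
\[
\frac{\sqrt{\pi d}\,M^{-1}(1)}{\Gamma(1+d/2)^{1/d}}\longrightarrow\sqrt{2\pi e}\,M^{-1}(1).
\]
Theorem \ref{thm:A} with $R=1$ finishes the proof.
\end{proof}

\end{document}
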